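\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sR}{\mathsf{R}}
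\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\pp}[2]{(\!(#1,#2)\!)}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Time-Dependent Noncollinear Spin Density Functional Theory]{Uniqueness and Existence of Potentials in Time-Dependent Noncollinear Spin Density Functional Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem of recovering a scalar potential and a noncollinear magnetic field from the time-dependent density and magnetisation of $N$ electrons on a torus. We prove a Runge-Gross theorem which allows Coulomb interactions and assumes no analyticity. A positive definite spin density matrix determines the potential once finitely many of its Fourier coefficients are known, and determines it up to a constant when an explicit quadratic form is positive. The magnetisation may vanish on an arbitrary set. When it vanishes nowhere, we construct the Kohn-Sham potential for short times, starting from any compatible nondegenerate Slater determinant. Uniqueness rests on a weighted energy estimate at regularity $-\frac12$ in time. Existence rests on a quasilinear iteration in norms adapted to the self-generated field.
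\end{abstract}

\maketitle

\section{Introduction}

Time-dependent spin density functional theory describes $N$ electrons through their density and magnetisation. The underlying evolution is the Schr\"odinger equation
\begin{equation}\label{eq:SE}
\ii\partial_t\Psi=\big(h+\wh{V(t)}\big)\Psi,\qquad \Psi(0)=\Psi_0,
\end{equation}
on $\cH=\bigwedge^NL^2(\T;\C^q)$, where $\T=(\R/2\pi\mathbb Z)^d$ and $d\le3$. The potential $V(t,x)$ is a Hermitian $q\times q$ matrix. For a matrix function $W$, we write $W^{(j)}$ for $W(x_j)$ acting on the $j$-th spin, and $\wh W=\sum_jW^{(j)}$. The fixed part of the Hamiltonian is
\[
h=\sum_{j}h_1^{(j)}+\sum_{i<j}w(x_i-x_j),\qquad h_1=-\sum_{l=1}^dD_l^2,\qquad D_l=\partial_l+\ii\mathcal A_l .
\]
The interaction $w\in L^2(\T)$ is real and even; the periodic Coulomb potential in $d=3$ is included. The $\mathcal A_l$ are constant Hermitian matrices, which describe a spin-orbit coupling and may be zero.

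The \emph{spin density matrix} $R=R_\Psi$ and the \emph{spin currents} $J_l$ are the Hermitian matrix functions for which
\[
\int_\T\tr(WR)=\langle\Psi,\wh W\Psi\rangle,\qquad
\int_\T\tr(WJ_l)=\sum_j\operatorname{Re}\big\langle\Psi,(-\ii WD_l)^{(j)}\Psi\big\rangle
\]
for all Hermitian $W$. Along (\ref{eq:SE}) they obey the continuity equation
\begin{equation}\label{eq:cont}
\partial_tR+2\sum_l[D_l,J_l]=-\ii[V,R].
\end{equation}
For electrons, $q=2$, $V=v+B\cdot\sigma$ and $R=\frac12(n+m\cdot\sigma)$. Here $n$ is the density, $m$ the magnetisation, and $B$ a Zeeman field of variable direction. The matrix $R$ is positive definite when $|m|<n$, and has simple eigenvalues when $m\ne0$.

The theory depends on two assertions. The first is that $\Psi_0$ and $R(t)$ determine $V(t)$. The second is that $R(t)$ can be reproduced by non-interacting electrons in a suitable \emph{Kohn-Sham potential}.

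For scalar potentials and the total density, these assertions go back to Runge-Gross \cite{RG} and van Leeuwen \cite{vL}, who argued with Taylor series in time. Such expansions are problematic for Coulomb systems \cite{FLLS}. Both assertions were recently proved on the torus by Lauritsen-Lewin-Oldenburg, first for densities analytic in space \cite{LLO1} and then in Sobolev spaces \cite{LLO2}. Their theorems allow spin, but prescribe only the spin-summed density and produce a scalar potential.

Liu-Vosko \cite{LV} adapted the Taylor series argument to spin densities, and the noncollinear theory is a standard framework for spin dynamics \cite{CVG}. We know of no rigorous continuum theorem of either kind for it. Already for ground states the potential need not be unique \cite{CV,EP,Ga}. Schr\"odinger dynamics with finitely many prescribed expectation values is studied in \cite{BGH,CDG}.

\subsection{Statement of Results}

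Let $\cH^j$ be the antisymmetric Sobolev space of order $j$, and let $\sP=\sum_j\nabla_{x_j}$. As in \cite{LLO1,LLO2}, we measure further smoothness only in the centre of mass, using
\[
\cH^{j,k}=\{F:\ \sP^\alpha F\in\cH^j\text{ for }|\alpha|\le k\}.
\]
A normalised state $\Psi_0$ is \emph{admissible} if $\Psi_0,h\Psi_0\in\cH^{1,2}$, and \emph{regular} if $\Psi_0,h\Psi_0\in\cH^{1,k}$ for all $k$. Eigenstates in smooth potentials are regular (Lemma \ref{lem:direct}). For Hermitian $W\in H^1(\T)$, put $W_l=[D_l,W]$ and
\begin{equation}\label{eq:Q}
Q_\Psi(W)=\sum_l\int_\T\Big(\tr(RW_l^2)-\tr\big(\ii[W,W_l]J_l\big)\Big)\dd x .
\end{equation}

\begin{definition}
Let $\Psi\in\cH^{1,2}$ have $R_\Psi(x)$ positive definite for all $x$. Let $\mathcal Z_\Psi$ be the space of Hermitian $W\in H^1$ commuting pointwise with $R_\Psi$. Given a finite-dimensional space $\cN$ of Hermitian $H^1$ functions, $\Psi$ is \emph{$\cN$-coercive} if $Q_\Psi(W)>0$ for every nonzero $W\in\mathcal Z_\Psi$ which is $L^2$-orthogonal to $\cN$. It is \emph{nondegenerate} if the null space of the restriction of $Q_\Psi$ to $\mathcal Z_\Psi$ is $\R I$.
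\end{definition}

Since $Q_\Psi(W+cI)=Q_\Psi(W)$, every $\R I$-coercive state is nondegenerate.

\begin{theorem}[Uniqueness]\label{thm:U}
Let $\Psi_0$ be admissible, let $V_1,V_2\in C^1([0,T];C^3(\T))$, and let $\Psi_1,\Psi_2$ be the corresponding solutions of (\ref{eq:SE}). Suppose that $R_{\Psi_1(t)}=R_{\Psi_2(t)}$ and $V_1(t)-V_2(t)\perp\cN$ for all $t\in[0,T]$.
\begin{enumerate}[(i)]
\item If $\Psi_0$ is $\cN$-coercive, then $V_1=V_2$ on $[0,\tau]$ for some $\tau>0$.
\item If $\Psi_1(t)$ is $\cN$-coercive for every $t<T$, then $V_1=V_2$ on $[0,T]$.
\item If $R_{\Psi_1}$ is positive definite on $[0,T]\times\T$, then the hypothesis of (ii) holds when $\cN$ is the space of Hermitian trigonometric polynomials of degree at most $\nu$. The number $\nu$ depends only on $\Psi_1$.
\end{enumerate}
\end{theorem}

Adding $c(t)I$ to a potential changes only the phase of the solution. So for $\cN=\R I$ the condition $V_1-V_2\perp\cN$ is a normalisation, and we obtain the Runge-Gross assertion. Nothing is assumed about the zeros of the magnetisation.

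\begin{theorem}[Existence]\label{thm:E}
Let $w=0$, and let $\Psi_0$ be a nondegenerate Slater determinant of smooth orthonormal orbitals, with currents $J_l$. Let $R\in C^3([0,T];C^\infty(\T))$ be Hermitian, with $R(0)=R_{\Psi_0}$ and $\int\tr R(t)=N$. Suppose that $R(0,x)$ has simple eigenvalues for all $x$. Denote the eigenvalues and spectral projections of $R$ by $\lambda_a,P_a$, and assume that
\begin{equation}\label{eq:compat}
\partial_t\lambda_a=-2\sum_l\tr\big(P_a[D_l,J_l]\big)\quad\text{at }t=0,\qquad a=1,\dots,q.
\end{equation}
Then for every integer $s\ge7$ there are $\tau>0$ and a Hermitian $V\in C^1([0,\tau];H^s)$ such that the solution of (\ref{eq:SE}) has spin density matrix $R(t)$ on $[0,\tau]$. In this class, $V$ is unique up to adding $c(t)I$.
\end{theorem}

Condition (\ref{eq:compat}) is necessary, by (\ref{eq:cont}). The next result covers the usual setting, in which the system starts in a ground state. Call $\Psi_0$ a \emph{rigid ground state} if it is the simple ground state of $h+\wh{V_*}$ with $V_*$ smooth, and the only $H^1$ potentials having $\Psi_0$ as a ground state are $V_*+cI$. This is the uniqueness property of the static theory.

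\begin{corollary}\label{cor}
\begin{enumerate}[(i)]
\item Let $\Psi_0$ be a ground state of $h+\wh{V_*}$, with $V_*$ smooth and $R_{\Psi_0}$ positive definite. Then $\Psi_0$ is $\cN_0$-coercive, where $\cN_0$ is the finite-dimensional space of those $W\in H^1$ for which $\wh W\Psi_0$ lies in the lowest eigenspace. If $\Psi_0$ is rigid, then $\cN_0=\R I$.
\item Let $\Psi$ solve (\ref{eq:SE}) with any $w\in L^2$, smooth $V$ and regular $\Psi_0$. Then $R_\Psi\in C^3([0,T];C^\infty)$. Hence $R_\Psi$ has a unique Kohn-Sham potential for short times, starting from any Slater determinant that meets the hypotheses of Theorem \ref{thm:E}.
\item Those hypotheses are met if $\Psi_0$ is an eigenstate in a smooth potential, $R_{\Psi_0}$ has simple positive eigenvalues everywhere, and the Slater determinant is a rigid non-interacting ground state with spin density matrix $R_{\Psi_0}$.
\end{enumerate}
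\end{corollary}

\begin{remark}
The conditions on $Q$ have no analogue in the scalar theory, but they cannot be omitted. In Section \ref{sec:ex} we give a state with $0<|m|<n$ for which a whole family of non-constant magnetic fields produces the same $R(t)$. Some positivity of $R$ is needed as well: if $\mathcal A=0$, $V$ is diagonal and all spins point up, then $V_{22}$ has no effect.

We do not prove existence when the magnetisation has zeros, or when the system reproducing $R$ is itself interacting. As in \cite{LLO1,LLO2}, the initial Kohn-Sham state is part of the data, and point nuclei and the whole space are not covered.
\end{remark}

\subsection{Overview of the proof}

In the scalar problem, $V$ first appears in $\partial_t^2n$ and is recovered from an elliptic equation. Here (\ref{eq:cont}) shows that the part of $V$ which does not commute with $R$ already appears in $\partial_tR$, and that it contains two derivatives of $\Psi$. It therefore changes the principal symbol. For $q=2$, local spin rotations transverse to $m$ disperse with frequency $(n/|m|)|\xi|^2$ instead of $|\xi|^2$.

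For existence, we eliminate the part of the potential commuting with $R$ by an elliptic equation, whose linearisation is given by $Q$. The remaining part is kept in the principal operator, and powers of that operator define the norms. The iterates are bounded in a high norm and converge in a lower one. This is the pattern of Kato's quasilinear theory \cite{Kato75}; it is carried out for a Schr\"odinger equation with a self-generated magnetic field in \cite{Lim}.

For uniqueness we allow $m$ to vanish, so that the dispersion may become infinite and change sign. A model for one transverse mode is
\[
\ii\big(m\,\partial_tu+\tfrac12(\partial_tm)u\big)+|\xi|^2u=0 .
\]
For $m=t$ it has the solution $|t|^{-1/2+\ii|\xi|^2}$, whose energy is unbounded. This suggests estimating the energy after half an integration in time. We do so by testing the difference equation with a weighted version of the Hilbert transform in time, a multiplier used for parabolic equations by Kaplan \cite{Kap}. Its commutator with the constraint supplies exactly the term that turns the energy into $Q$. The Coulomb singularity limits the time regularity of $\Psi$, and the argument is arranged to use only two time derivatives, the second in $\cH^{-1,2}$.

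\section{Notations and Preliminaries}

We regard all Hilbert spaces as real, with $(F,F')=\operatorname{Re}\langle F,F'\rangle$ on $\cH$ and $(W,W')=\int\tr(WW')$ on Hermitian functions. Adjoints and dual pairings refer to these products. In this section and the next, $H^j$ denotes Hermitian matrix functions on $\T$. The norm of $\cH^{j,k}$ is $\|\cdot\|_{j,k}$. Since $w\in L^2$ and $d\le3$, the operator $h$ is self-adjoint on $\cH^2$ with form domain $\cH^1$. It commutes with $\sP$.

\subsection{Products and the direct problem}

\begin{lemma}\label{lem:prod}
We have
\[
\|\wh WF\|_{\cH^j}\lesssim\|W\|_{H^j}\|F\|_{1,2}\quad(j=-1,0,1),\qquad
\|\wh WF\|_{\cH^{-1}}\lesssim\|W\|_{H^1}\|F\|_{-1,2}.
\]
Moreover, $\|R_F\|_{W^{1,\infty}}+\sum_l\|J_l\|_{L^\infty}\lesssim\|F\|_{1,2}^2$.
\end{lemma}

\begin{proof}
Apply the embedding $H^2(\T;L^2_y)\subset L^\infty(\T;L^2_y)$ to $F(x,x+y_2,\dots,x+y_N)$. Whether or not $F$ is antisymmetric, this gives $\sup_x\|F(x,\cdot)\|_{L^2}\lesssim\|F\|_{0,2}$. The bounds on $R_F$ and $J_l$ follow, and so does
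\begin{equation}\label{eq:basic}
\|W^{(i)}F\|_{L^2}\lesssim\|W\|_{L^2}\|F\|_{0,2}.
\end{equation}
The cases $j=0,1$ follow by the Leibniz rule. For $j=-1$, write $W$ as an $L^2$ function plus derivatives of $L^2$ functions, and use $\wh{\partial_lY}F=\sP_l(\wh YF)-\wh Y\sP_lF$. For the remaining estimate, write $F$ as a sum of terms $F'$ and $\partial F'$ with $\|F'\|_{0,2}\lesssim\|F\|_{-1,2}$, and use $W^{(i)}\partial F'=\partial(W^{(i)}F')-(\partial W^{(i)})F'$.
\end{proof}

\begin{lemma}\label{lem:direct}
If $V\in C^1([0,T];C^{k+1})$ and $\Psi_0,h\Psi_0\in\cH^{1,k}$, then the solution of (\ref{eq:SE}) satisfies
\[
\Psi\in C^1\cH^{1,k}\cap C^2\cH^{-1,k}\cap C\cH^{2,k},\qquad h\Psi\in C\cH^{1,k}.
\]
If $V$ is smooth and $\Psi_0$ is regular, then $R_\Psi\in C^3([0,T];C^\infty)$. Eigenstates of $h+\wh{V_*}$ with $V_*$ smooth are regular.
\end{lemma}

\begin{proof}
The group $\ee^{-\ii th}$ is strongly continuous on $\cH^{1,k}$, and $\Psi_0$ lies in the domain of its generator. The perturbation $\wh V$ is bounded on $\cH^{1,k}$ and $C^1$ in time. So the solution is classical in $\cH^{1,k}$ \cite[Chapter 5]{Pazy}. The other memberships follow from the equation.

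Take $W=\ee^{\ii\xi\cdot x}W_0$ with $W_0$ a constant matrix. Then $\int\tr(WJ_l)=\langle\Psi,B\Psi\rangle$ for a first-order operator $B$ with $[\sP,B]=\ii\xi B$. This expression is $C^2$ in time, with second derivative
\[
\langle\Psi'',B\Psi\rangle+2\langle\Psi',B\Psi'\rangle+\langle B^*\Psi,\Psi''\rangle .
\]
It and its first two derivatives are $O((1+|\xi|)^2)$. Each additional factor of $\xi$ can be exchanged for a factor $\sP$ acting on $\Psi$. For regular data the decay in $\xi$ is therefore rapid, and $J_l\in C^2([0,T];C^\infty)$. The same argument applies to $R$, and (\ref{eq:cont}) gives the third derivative.

If an eigenstate lies in $\cH^{0,k}$, then so does $h\Psi_0$, whence $\Psi_0\in\cH^{2,k}\subset\cH^{0,k+1}$. Induction on $k$ and the eigenvalue equation finish the proof.
\end{proof}

\subsection{The form $Q$}

\begin{lemma}\label{lem:Q}
Let $\Psi\in\cH^{1,2}$, $R=R_\Psi$, and $GW=\wh W\Psi$.
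\begin{enumerate}[(i)]
\item $G^*\ii GW=-\frac\ii2[R,W]$.
\item If $H=h+\wh V$ with $V\in C^3$, and $W\in H^1$ commutes with $R$, then
\[
(HGW,GW)-(\wh WH\Psi,GW)=Q_\Psi(W).
\]
\item If $R$ is positive definite on $\T$, then $Q_\Psi(W)\ge c\|W\|_{H^1}^2-C\|W\|_{L^2}^2$, and $G^*G$ is Fredholm of index zero on $H^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), $(\ii GW,GW')=-\frac\ii2\langle\Psi,[\wh W,\wh{W'}]\Psi\rangle=-\frac\ii2\int\tr([R,W]W')$.

For (ii), first let $W$ be any smooth Hermitian function. The left-hand side is $\frac12\langle\Psi,[\wh W,[H,\wh W]]\Psi\rangle$. The interaction commutes with $\wh W$, and
\begin{equation}\label{eq:double}
[W,[h_1,W]]=\sum_l\big(2W_l^2-D_l[W,W_l]-[W,W_l]D_l\big).
\end{equation}
So the left-hand side equals $Q_\Psi(W)+\frac12\int\tr([R,W][V,W])$. This identity extends to $W\in H^1$ by Lemma \ref{lem:prod}, and (ii) follows.

The inequality in (iii) follows from (\ref{eq:Q}) and $J_l\in L^\infty$. Next,
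\[
G^*GW=\tfrac12(RW+WR)+T_2W,\qquad (T_2W,W')=N(N-1)\big(W^{(1)}\Psi,W'^{(2)}\Psi\big).
\]
The first term is invertible on $H^1$, because $R$ is Lipschitz and positive definite. If $W'=\partial_lY$, integration by parts in $x_2$ and (\ref{eq:basic}) give $|(T_2W,W')|\lesssim\|W\|_{L^2}\|Y\|_{L^2}$. Thus $T_2$ maps $L^2$ boundedly to $H^1$, and is compact on $H^1$.
\end{proof}

\subsection{Evolution systems}

We use the following case of Kato's theorem \cite{Kato70}, \cite[Chapter 5, Theorem 4.8]{Pazy}.

\begin{lemma}\label{lem:kato}
Let $Y\subset X$ be a dense continuous embedding of Hilbert spaces, and let $A(t):Y\to X$ be a $C^1$ family of bounded operators. Suppose that $A(t)$, with domain $Y$, is skew-adjoint for an inner product $\langle\cdot,\cdot\rangle_t$ on $X$. Suppose that these products are uniformly equivalent to that of $X$, and that $|\partial_t\langle v,v\rangle_t|\le2\mu\langle v,v\rangle_t$. Then $A$ generates a strongly continuous evolution system on $X$, which gives classical solutions for data in $Y$. Its norm is at most $C\ee^{\mu(t-t')}$, where $C$ depends only on the equivalence constants.
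\end{lemma}

\section{The Difference Equation}\label{sec:diff}

This section proves Theorem \ref{thm:U}(i), whose hypotheses we assume throughout. Set
\[
\delta=\Psi_1-\Psi_2,\quad U=V_1-V_2,\quad H=h+\tfrac12(\wh{V_1}+\wh{V_2}),\quad G(t)W=\tfrac12\wh W(\Psi_1+\Psi_2)(t),
\]
and $G_0=G(0)$. Subtracting the two equations, and then the two spin density matrices, gives exactly
\begin{equation}\label{eq:diff}
\ii\delta'=H\delta+GU,\qquad G^*\delta=0,\qquad\delta(0)=0 .
\end{equation}
By Lemmas \ref{lem:prod} and \ref{lem:direct}, $\delta\in C^1\cH^1$, and in operator norm
\begin{equation}\label{eq:Greg}
G\in C^1(H^{j}\to\cH^{j})\quad(j=\pm1),\qquad G\in C^2(H^1\to\cH^{-1}).
\end{equation}

\subsection{Eliminating the potential}

Let $\cV^{\pm1}$ be the subspace of $H^{\pm1}$ orthogonal to $\cN$. The $L^2$-orthogonal projection $\pi$ onto $\cN^\perp$ is bounded on $H^{\pm1}$. Put $\cK(t)=\pi G_0^*G(t)$, acting on $\cV^{\pm1}$.

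By Lemma \ref{lem:Q}(iii), $\cK(0)$ is Fredholm of index zero on $\cV^1$. If $\cK(0)W=0$, then $G_0W=0$. Parts (i) and (ii) of that lemma give $[R_{\Psi_0},W]=0$ and $Q_{\Psi_0}(W)=0$, so $W=0$. Thus $\cK(0)$ is invertible on $\cV^1$ and, by duality, on $\cV^{-1}$. The same is true of $\cK(t)$ on some interval $[0,\tau_0]$, which we now fix.

The operator $L=\cK^{-1}\pi G_0^*$ is a left inverse of $G$ on $\cV^{\pm1}$, and is $C^1$ from $\cH^j$ to $\cV^j$ for $j=\pm1$. By (\ref{eq:Greg}), $L'=-\cK^{-1}\cK'L$ is $C^1$ from $\cH^1$ to $\cV^{-1}$. Define
\[
B_1=L\ii,\qquad B_0=-L'\ii-LH,\qquad \varPi=1+\ii GB_1,\qquad B_2=-\ii H+\ii G'B_1-\ii GB_0 .
\]
These are $C^1$ families of operators from $\cH^1$ to $\cV^1$, $\cV^{-1}$, $\cH^1$ and $\cH^{-1}$ respectively. Applying $L$ to (\ref{eq:diff}) gives the first identity below, and substitution gives the second:
\begin{equation}\label{eq:U}
U=(B_1\delta)'+B_0\delta,\qquad(\varPi\delta)'=B_2\delta .
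\end{equation}

\subsection{Coercivity}

For $z\in\cH^1$, let
\[
\mathfrak a(z)=(H(0)z,z)-(G'(0)B_1(0)z,z).
\]

\begin{lemma}\label{lem:coer}
There are $c,C>0$ such that
\[
c\|z\|_{\cH^1}^2\le\mathfrak a(z)+C\|\varPi(0)z\|_{\cH^{-1}}^2+C\|G_0^*z\|_{H^{-1}}^2 .
\]
\end{lemma}

\begin{proof}
Otherwise there are unit vectors $z_n\in\cH^1$ with $\limsup\mathfrak a(z_n)\le0$, $\varPi(0)z_n\to0$ and $G_0^*z_n\to0$. Pass to a subsequence converging to $z$ weakly in $\cH^1$ and strongly in $\cH$. The first term of $\mathfrak a$ is lower semicontinuous along this sequence, and the second converges. So $\mathfrak a(z)\le0$.

Since $\varPi(0)z=0$, we have $z=-\ii G_0\chi$ with $\chi=B_1(0)z\in\cV^1$. Since $G_0^*z=0$, Lemma \ref{lem:Q}(i) gives $[R_{\Psi_0},\chi]=0$. Now $G'(0)\chi=-\ii\wh\chi H(0)\Psi_0$, so $\mathfrak a(z)=Q_{\Psi_0}(\chi)$ by Lemma \ref{lem:Q}(ii). Hence $\chi=0$ and $z=0$. But then $z_n\to0$ in $\cH$, and G\aa rding's inequality for $H(0)$ gives $\liminf\mathfrak a(z_n)>0$, a contradiction.
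\end{proof}

\subsection{Multipliers in time}

For $\gamma\ge1$, define operators on functions of $t\in\R$ by
\[
\partial_\gamma=\partial_t+\gamma,\qquad\Lambda=(\gamma^2-\partial_t^2)^{1/2},\qquad M=\partial_\gamma\Lambda^{-1}.
\]
They commute with multiplication by $\ii$. The operator $M$ is an isometry, and
\begin{equation}\label{eq:M}
M+M^*=2\gamma\Lambda^{-1},\qquad\partial_\gamma^*M=\Lambda .
\end{equation}
For a Hilbert space $X$, write $|u|_{r,X}=\|\Lambda^ru\|_{L^2(\R;X)}$. We omit $X$ when it is clear. The pairing $\int_\R(u,v)\dd t$ is denoted by $\pp uv$.

\begin{lemma}\label{lem:comm}
Let $A(t):X\to Y$ be a bounded, Lipschitz, piecewise $C^1$ family of operators between Hilbert spaces, and let $u\in H^1(\R;X)$. With $C$ independent of $\gamma$,
\begin{align}
|Au|_r&\le\big(\|A\|_\infty+\gamma^{-1}\|A'\|_\infty\big)|u|_r\qquad(|r|\le1),\label{eq:c0}\\
|[M,A]u|_{1/2}&\le C\|A'\|_\infty|u|_{-1/2}.\label{eq:c1}
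\end{align}
If $A$ is also $C^2$, then
\begin{equation}\label{eq:c2}
\big|[M,A]u-\gamma\Lambda^{-2}M(A'u)\big|_{3/2}\le C\|A''\|_\infty|u|_{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
For $r=1$, (\ref{eq:c0}) follows from $|u|_1=|\partial_\gamma u|_0$ and the Leibniz rule. Duality and interpolation give the other $r$.

For $\rho>0$, set $a=(\gamma^2+\rho^2)^{1/2}$ and $\sR_\pm=(a\pm\partial_t)^{-1}$. From $\Lambda^{-1}=\frac2\pi\int_0^\infty\sR_+\sR_-\dd\rho$ we get
\begin{equation}\label{eq:res}
M=\frac1\pi\int_0^\infty\sum_\pm\Big(\frac\gamma a\mp1\Big)\sR_\pm\dd\rho .
\end{equation}
Since $[\sR_\pm,A]=\mp\sR_\pm A'\sR_\pm$,
\[
[M,A]=\frac1\pi\int_0^\infty\sum_\pm\Big(1\mp\frac\gamma a\Big)\sR_\pm A'\sR_\pm\dd\rho .
\]
Plancherel's theorem gives
\[
\int_0^\infty|\sR_\pm u|_0^2\dd\rho=\frac\pi2|u|_{-1/2}^2,\qquad
\int_0^\infty|\sR_\pm^2u|_0^2\dd\rho=\frac\pi4|u|_{-3/2}^2 .
\]
Pairing with a test function and using $\sR_\pm^*=\sR_\mp$ and Cauchy-Schwarz, we obtain (\ref{eq:c1}).

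For (\ref{eq:c2}), commute once more:
\[
\sR_\pm A'\sR_\pm=\sR_\pm^2A'\pm\sR_\pm^2A''\sR_\pm .
\]
The second term is estimated in the same way. The first contributes the multiplier $\frac1\pi\int\sum_\pm(1\mp\gamma/a)\sR_\pm^2\dd\rho$, applied to $A'u$. By (\ref{eq:res}), its symbol is the derivative of $(\gamma+\zeta)(\gamma^2-\zeta^2)^{-1/2}$ with respect to the symbol $\zeta$ of $\partial_t$. This derivative is the symbol of $\gamma\Lambda^{-2}M$.
\end{proof}

\subsection{The weighted estimate}

Extend $H$ and $G$ from $[0,\tau_0]$ to $\R$ by higher-order reflection and a cutoff of the time-dependent part. This keeps $H$ symmetric and preserves (\ref{eq:Greg}), with bounded derivatives.

Let $\tau\le\tau_0$. Choose a smooth $\vartheta$ equal to $1$ for $t\le\tau/2$ and to $0$ near $[\tau,\infty)$. On $[0,\tau]$ put
\[
z=\ee^{-\gamma t}\vartheta\delta,\qquad Z=\ee^{-\gamma t}\vartheta U,\qquad f=\ee^{-\gamma t}\vartheta'\delta,
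\]
and extend these functions by zero. Since $\delta(0)=0$, we have $z,f\in H^1(\R;\cH^1)$. Equations (\ref{eq:diff}) and (\ref{eq:U}) become
\begin{gather}
\ii\partial_\gamma z=Hz+GZ+\ii f,\qquad G^*z=0,\label{eq:w1}\\
Z=\partial_\gamma(B_1z)+B_0z-B_1f,\qquad\partial_\gamma(\varPi z)=B_2z+\varPi f.\label{eq:w2}
\end{gather}

\begin{proposition}\label{prop:carl}
For $\tau$ sufficiently small and all sufficiently large $\gamma$, we have $|z|_{-1/2,\cH^1}\le|f|_{1,\cH^1}$.
\end{proposition}

\begin{proof}
Write $S=|z|_{-1/2,\cH^1}$, $F=|f|_{1,\cH^1}$ and $\varepsilon=\tau+\gamma^{-1}$. All constants below are independent of $\tau$ and $\gamma$.

\emph{Step 1: testing the equation.} Pair (\ref{eq:w1}) with $Mz$. The left-hand side gives $\pp{\ii\Lambda^{-1/2}\partial_\gamma z}{\Lambda^{-1/2}\partial_\gamma z}=0$. Since $G^*z=0$, we have $G^*Mz=-[M,G^*]z$. Therefore
\begin{equation}\label{eq:test}
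\pp{Hz}{Mz}-\pp Z{[M,G^*]z}=O(SF).
\end{equation}
By the symmetry of $H$, (\ref{eq:M}) and (\ref{eq:c1}),
\[
\pp{Hz}{Mz}=\gamma\pp{Hz}{\Lambda^{-1}z}-\tfrac12\pp z{[M,H]z}=\gamma\pp{Hz}{\Lambda^{-1}z}+O(S^2).
\]
In the second term of (\ref{eq:test}), insert the expression (\ref{eq:w2}) for $Z$. The family $G^*$ is $C^1$ from $\cH^1$ to $H^1$, so (\ref{eq:c0}) and (\ref{eq:c1}) give
\[
\pp{B_0z-B_1f}{[M,G^*]z}=O(S^2+SF).
\]
It is also $C^2$ from $\cH^1$ to $H^{-1}$, and $|\partial_\gamma(B_1z)|_{-3/2,H^1}=|B_1z|_{-1/2,H^1}\lesssim S$. So (\ref{eq:c2}) and (\ref{eq:M}) give
\[
\pp{\partial_\gamma(B_1z)}{[M,G^*]z}=\gamma\pp{B_1z}{\Lambda^{-1}(G'^*z)}+O(S^2).
\]
Altogether,
\begin{equation}\label{eq:main}
\pp{Hz}{\Lambda^{-1}z}-\pp{B_1z}{\Lambda^{-1}(G'^*z)}=O\big(\gamma^{-1}(S^2+SF)\big).
\end{equation}

\emph{Step 2: freezing the coefficients.} Let $A$ be a $C^1$ family on $[0,\tau_0]$. Extend $A-A(0)$ from $[0,\tau]$ to $\R$ by constants. Since $z$ is supported in $[0,\tau]$, (\ref{eq:c0}) shows that
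\[
|(A-A(0))z|_{-1/2}\le C\varepsilon S .
\]
We use this for $H$, $B_1$, $G'^*$, $G^*$ and $\varPi$, where $G'^*$ takes values in $H^{-1}$. Put $y=\Lambda^{-1/2}z$, so that $|y|_{0,\cH^1}=S$. Then (\ref{eq:main}) gives
\[
\int_\R\mathfrak a(y(t))\dd t\le C\varepsilon(S^2+F^2).
\]
The constraint $G^*z=0$ gives $|G_0^*y|_{0,H^{-1}}\le C\varepsilon S$. By (\ref{eq:w2}),
\[
|\varPi z|_{-1/2,\cH^{-1}}\le\gamma^{-1}|\partial_\gamma(\varPi z)|_{-1/2,\cH^{-1}}\le C\gamma^{-1}(S+F),
\]
and hence $|\varPi(0)y|_{0,\cH^{-1}}\le C\varepsilon(S+F)$. Apply Lemma \ref{lem:coer} to $y(t)$ and integrate in time. We obtain $S^2\le C\varepsilon(S^2+F^2)$, which proves the claim once $C\varepsilon\le\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:U}(i)]
Fix $\tau$ as in Proposition \ref{prop:carl}. Since $\partial_\gamma f=\ee^{-\gamma t}(\vartheta'\delta)'$, we have $|f|_{1,\cH^1}\le C_\tau\ee^{-\gamma\tau/2}$. Let $\tau'<\tau/2$ and $\varphi\in C_c^\infty((0,\tau');\cH^1)$. Then
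\[
\Big|\int(\delta,\varphi)_{\cH^1}\dd t\Big|\le|z|_{-1/2,\cH^1}\,|\ee^{\gamma t}\varphi|_{1,\cH^1}\le C_{\tau,\varphi}\,\gamma\,\ee^{-\gamma(\tau/2-\tau')}.
\]
Letting $\gamma\to\infty$ gives $\delta=0$ on $[0,\tau/2]$. By (\ref{eq:U}), $U=0$ there.
\end{proof}

\section{The Reduced Kohn-Sham Equation}\label{sec:red}

We now assume the hypotheses of Theorem \ref{thm:E}. Arrange the orbitals as the columns of $\Phi:\T\to\C^{q\times N}$, with initial value $\Phi_0$. The problem is to find $\Phi$ and a Hermitian $V$ such that
\begin{equation}\label{eq:KS}
\ii\partial_t\Phi=h_1\Phi+V\Phi,\qquad\Phi\Phi^*=R,\qquad\Phi(0)=\Phi_0 .
\end{equation}
Orthonormality of the columns is then preserved. We shorten $[0,T]$ so that the eigenvalues of $R$ remain simple and positive. From now on, $H^j$ denotes Sobolev sections of the bundle under consideration, with norm $\|\cdot\|_j$.

\subsection{Coordinates on the constraint}

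Equip $\C^{q\times N}$ with the product $X\cdot Y=\operatorname{Re}\tr(XY^*)$. For each $(t,x)$, the set
\[
\mathcal M_{t,x}=\{\Phi:\ \Phi\Phi^*=R(t,x)\}
\]
is a submanifold. Its normal space at $\Phi$ is $\{W\Phi:W=W^*\}$. So the evolution equation in (\ref{eq:KS}) says precisely that $\ii\partial_t\Phi-h_1\Phi$ is normal to $\mathcal M_{t,x}$, and then
\begin{equation}\label{eq:V}
V=(\ii\partial_t\Phi-h_1\Phi)\Phi^*R^{-1}.
\end{equation}

A tangent vector lies in the kernel of the skew form $(\ii X)\cdot Y$ on the tangent space exactly when it equals $\ii W\Phi$ with $W$ Hermitian. Such a vector is tangent exactly when $[W,R]=0$. Thus the kernel is spanned by the $q$ vectors $\ii P_a\Phi$. Let $E_x$ be its orthogonal complement in the tangent space of $\mathcal M_{0,x}$ at $\Phi_0(x)$. These spaces form a smooth real vector bundle $E$. For small $y=(u,\theta)\in E_x\oplus\R^q$, set
\[
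\cX(t,x,y)=\exp\Big(\ii\sum_a\theta_aP_a\Big)R^{1/2}\big[(\Phi_0+u)(\Phi_0+u)^*\big]^{-1/2}(\Phi_0+u),
\]
with $R$ and $P_a$ evaluated at $(t,x)$. Then $\cX\cX^*=R$. At $t=0$ and $y=0$, the derivative in $y$ is the map $(u,\theta)\mapsto u+\ii\sum\theta_aP_a\Phi_0$. Hence $\cX(t,x,\cdot)$ is a chart of $\mathcal M_{t,x}$ for small $t$, on a ball independent of $x$.

Write $\Phi=\cX(t,x,y(t,x))$, and introduce the energy
\[
e(t,y)=\frac12\sum_l\int_\T\big|D_l[\cX(t,x,y(x))]\big|^2\dd x .
\]
Its $L^2$ gradient is $\nabla_ye=(\partial_y\cX)^{\mathsf T}h_1\Phi$. The vectors $\partial_{\theta_a}\cX=\ii P_a\Phi$ span the kernel of the skew form, and
\[
(P_a\Phi)\cdot\partial_t\cX=\tfrac12\tr(P_a\partial_tR)=\tfrac12\partial_t\lambda_a .
\]
Taking the product of $\ii\partial_t\Phi-h_1\Phi$ with the columns of $\partial_y\cX$, we find that (\ref{eq:KS}) is equivalent to $y(0)=0$ together with
\begin{align}
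\Omega\,\partial_tu&=\nabla_ue+\beta,\label{eq:u}\\
\nabla_{\theta_a}e&=\tfrac12\partial_t\lambda_a .\label{eq:theta}
\end{align}
Here
\[
\Omega=(\partial_u\cX)^{\mathsf T}\ii\,\partial_u\cX,\qquad\beta=-(\partial_u\cX)^{\mathsf T}\ii\,\partial_t\cX
\]
depend on $(t,x,y)$ but not on derivatives of $y$. The endomorphism $\Omega$ of $E_x$ is skew. It is invertible for small $(t,y)$, by the choice of $E$.

\subsection{Eliminating the phases}

Let $\cL(t,y)$ be the Hessian of $e$. It is a symmetric second-order differential operator with principal part $-(\partial_y\cX)^{\mathsf T}(\partial_y\cX)\triangle$. Its coefficients are smooth functions of $x$ and of the derivatives of $R$ and $y$ of order at most two. If $k\ge5$, multiplication by $H^{k-2}$ functions is bounded on $H^i$ for $|i|\le k-2$. Hence
\begin{equation}\label{eq:Lmap}
\cL(t,y):H^j\to H^{j-2}\qquad(1\le j\le k)
\end{equation}
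is bounded and depends smoothly on small $y\in H^k$.

At $(t,y)=(0,0)$ the coefficients are smooth. The principal part is $-\triangle$ on $E$ and $-\lambda_a\triangle$ on $\theta_a$, and the blocks $\cL_{u\theta},\cL_{\theta u}$ have order at most one. Differentiating the energy of $\ee^{\ii\epsilon W}\Phi_0$ twice in $\epsilon$ and using (\ref{eq:double}), we get
\[
(\cL_{\theta\theta}(0,0)\theta,\theta)=Q_{\Psi_0}(W),\qquad W=\sum_a\theta_aP_a(0).
\]
These $W$ make up $\mathcal Z_{\Psi_0}$. By nondegeneracy, the kernel of $\cL_{\theta\theta}(0,0)$ is spanned by the constant $(1,\dots,1)$. Put
\[
Z^j=\Big\{\theta\in H^j:\ \sum_a\int\theta_a=0\Big\}.
\]
By ellipticity and symmetry, $\cL_{\theta\theta}(0,0):Z^j\to Z^{j-2}$ is an isomorphism for every $j$.

Both sides of (\ref{eq:theta}) lie in $Z^{k-2}$, because $e$ is invariant under constant phases and $\int\tr R$ is constant. At $(0,0)$, equation (\ref{eq:theta}) is condition (\ref{eq:compat}), since
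\[
(\ii P_a\Phi_0)\cdot h_1\Phi_0=-\sum_l\tr(P_a[D_l,J_l]).
\]
The implicit function theorem therefore solves (\ref{eq:theta}) uniquely near the origin as
\[
\theta=\Theta(t,u)\in Z^k,\qquad\Theta(0,0)=0,\qquad\partial_u\Theta=-\cL_{\theta\theta}^{-1}\cL_{\theta u}.
\]

Fix an odd $r\ge s+6$. We carry out this construction for each odd $k\in[5,r]$, on $[0,\tau_1]\times\mathcal B_k$. Here $\mathcal B_k\subset H^k(E)$ is a small open ball about $0$, and $\mathcal B_r\subset\dots\subset\mathcal B_5$. The solutions at different levels agree by local uniqueness.

Time enters only through the parameter $(R(t),\partial_tR(t))$. This is a $C^2$ function of $t$ with values in every Sobolev space, and all our maps depend smoothly on it. After shrinking $\tau_1$ and the balls, we may thus assume the following for $\Theta$ and for every map obtained by substituting $\theta=\Theta(t,u)$: the derivatives $\partial_t^i\partial_u^j$ with $i\le2$ and $j\le3$ are continuous and bounded. From now on this substitution is understood. Equation (\ref{eq:u}) becomes
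\begin{equation}\label{eq:reduced}
\Omega(t,u)\,\partial_tu=\cF(t,u),\qquad u(0)=0,
\end{equation}
where $\cF=\nabla_ue+\beta$ takes values in $H^{k-2}$, while $\Omega$ and $\beta$ take values in $H^k$.

\subsection{The principal operator}

The chain rule gives
\[
\partial_u\cF=\cS+\partial_u\beta,\qquad\cS=\cL_{uu}-\cL_{u\theta}\cL_{\theta\theta}^{-1}\cL_{\theta u}.
\]
The operator $\cS(t,u)$ is symmetric and has the mapping properties (\ref{eq:Lmap}). At $(0,0)$, its first term is elliptic with principal part $-\triangle$, and its second term is bounded on each $H^j$. So for a large constant $\kappa$, the operator $\cS(0,0)+\kappa$ is coercive on $H^1$ and is an isomorphism $H^j\to H^{j-2}$ for all $j\ge1$. Shrinking the neighbourhoods once more, we keep these properties uniformly on $[0,\tau_1]\times\mathcal B_k$, for integers $1\le j\le k$. Define
\[
A(t,u)=\Omega^{-1}(\cS+\kappa).
\]
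This is also an isomorphism $H^j\to H^{j-2}$. Because $\Omega^{-1}$ is skew, $A$ is skew-symmetric for the inner product $((\cS+\kappa)\,\cdot,\cdot)$ on $H^1$. Being bijective from $H^3$ to $H^1$, it is skew-adjoint with domain $H^3$.

\begin{lemma}\label{lem:lin}
Let $k\in[5,r]$ be odd and $\tau\le\tau_1$. Let $u\in C^1([0,\tau];H^k)$ take values in $\mathcal B_k$, with $\|\partial_tu\|_k\le K$. Given $v(0)\in H^k$, $f\in CH^k$ and $g\in C^1H^{k-2}$, the equation
\[
\partial_tv=A(t,u(t))v+f+g
\]
has a unique solution $v\in CH^k\cap C^1H^{k-2}$. With $C$ independent of $u,K,\tau$,
\begin{equation}\label{eq:lin}
\|v(t)\|_k\le C\ee^{C(1+K)t}\Big(\|v(0)\|_k+\|g(0)\|_{k-2}+\int_0^t\big(\|f\|_k+\|g'\|_{k-2}+(1+K)\|g\|_{k-2}\big)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Write $A=A(t,u(t))$ and $k=2p+1$. This family is $C^1$ from $H^j$ to $H^{j-2}$ for $1\le j\le k$, with derivative $O(1+K)$. For $\omega=A^p(v+A^{-1}g)$ the equation reads
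\[
\partial_t\omega=A\omega+(A^p)'A^{-p}\omega+A^p\big(f+(A^{-1}g)'\big).
\]
The operator $(A^p)'A^{-p}$ is bounded on $H^1$, continuous in time, and of norm $O(1+K)$. The last term lies in $CH^1$. Apply Lemma \ref{lem:kato} with $X=H^1$, $Y=H^3$ and $\mu=C(1+K)$. Duhamel's formula and Gr\"onwall's inequality give a solution $\omega\in CH^1$. By density it lies in $C^1H^{-1}$ and solves the equation there. Then $v=A^{-p}\omega-A^{-1}g$ is a solution with the stated regularity, and satisfies (\ref{eq:lin}).

The difference of two solutions lies in $CH^3\cap C^1H^1$. Differentiating its $(\cS+\kappa)$-norm and using Gr\"onwall's inequality shows that it vanishes.
\end{proof}

\section{Construction and Convergence of the Iteration Scheme}\label{sec:iter}

Differentiate (\ref{eq:reduced}) in time. With $v=\partial_tu$, we obtain
\begin{equation}\label{eq:v}
\partial_tv=A(t,u)v+g(t,u)+b(t,u,v),\qquad v(0)=v_0:=\Omega(0,0)^{-1}\cF(0,0),
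\end{equation}
where
\[
g=\Omega^{-1}\partial_t\cF,\qquad b=\Omega^{-1}\big\{(\partial_u\beta-\kappa)v-(\partial_t\Omega+\partial_u\Omega[v])v\big\}.
\]
The datum $v_0$ is smooth. Conversely, (\ref{eq:v}) with $u(t)=\int_0^tv$ implies (\ref{eq:reduced}), because $\Omega\partial_tu-\cF$ is then constant in time and initially zero.

At each level $k$, the map $b$ takes values in $H^k$, and is bounded and Lipschitz in $(u,v)\in\mathcal B_k\times H^k$ for bounded $v$. The map $g$ takes values only in $H^{k-2}$. However, it does not depend on $v$, and its time derivative along a path $u\in C^1H^k$ again lies in $H^{k-2}$. So Lemma \ref{lem:lin} applies with no loss of derivatives.

\subsection{Uniform bounds}

Start from $v^{[0]}=v_0$. Put $u^{[n]}(t)=\int_0^tv^{[n]}$, and define $v^{[n+1]}$ by
\begin{equation}\label{eq:scheme}
\partial_tv^{[n+1]}=A(t,u^{[n]})v^{[n+1]}+g(t,u^{[n]})+b(t,u^{[n]},v^{[n]}),\qquad v^{[n+1]}(0)=v_0 .
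\end{equation}
Suppose that $\|v^{[n]}\|_r\le K$ on $[0,\tau]$, and that $K\tau$ is less than half the radius of $\mathcal B_r$. Lemma \ref{lem:lin} with $k=r$ gives
\[
\|v^{[n+1]}(t)\|_r\le C\ee^{C(1+K)\tau}\big(\|v_0\|_r+\|g(0,0)\|_{r-2}+C_K\tau\big).
\]
Choose $K=4C(1+\|v_0\|_r+\|g(0,0)\|_{r-2})$, where we may take $C\ge1$, and then choose $\tau$ small. By induction, all the iterates exist on $[0,\tau]$ and are bounded by $K$ in $CH^r$. By (\ref{eq:scheme}), they are also bounded in $C^1H^{r-2}$.

\subsection{Difference estimates}

\begin{lemma}\label{lem:lip}
Let $k\in[5,r]$ be odd. Let $u,\wt u\in C^1([0,\tau];H^k)$ take values in $\mathcal B_k$ and vanish at $t=0$, and put $v=\partial_tu$, $\wt v=\partial_t\wt u$. Suppose that $\omega,\wt\omega\in C^1H^k$ have the same initial value and solve
\[
\partial_t\omega=A(t,u)\omega+g(t,u)+b(t,u,v),\qquad\partial_t\wt\omega=A(t,\wt u)\wt\omega+g(t,\wt u)+b(t,\wt u,\wt v).
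\]
If $v,\wt v,\wt\omega,\partial_t\wt\omega$ are bounded by $K'$ in $H^k$, then
\[
\|(\omega-\wt\omega)(t)\|_k\le C_{K'}\int_0^t\|v-\wt v\|_k .
\]
\end{lemma}

\begin{proof}
The difference solves the equation of Lemma \ref{lem:lin} with zero data and sources
\[
f_1=b(t,u,v)-b(t,\wt u,\wt v),\qquad g_1=\big(A(t,u)-A(t,\wt u)\big)\wt\omega+g(t,u)-g(t,\wt u).
\]
We have $g_1(0)=0$. The derivative bounds of Section \ref{sec:red} and the mean value theorem give
\[
\|f_1\|_k+\|g_1\|_{k-2}+\|g_1'\|_{k-2}\le C_{K'}\big(\|u-\wt u\|_k+\|v-\wt v\|_k\big).
\]
Now use (\ref{eq:lin}) and $u-\wt u=\int_0^t(v-\wt v)$.
\end{proof}

Applied with $k=r-2$, the lemma shows that $\|v^{[n+1]}-v^{[n]}\|_{CH^{r-2}}\lesssim(C\tau)^n/n!$. So the iterates converge in $CH^{r-2}$. The limit $v$ solves (\ref{eq:v}) and lies in $C^1H^{r-4}$. Thus $u=\int_0^tv\in C^2H^{r-4}$ solves (\ref{eq:reduced}) and stays in $\mathcal B_r$.

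\section{Completion of the Proofs}

\subsection{Proof of Theorem \ref{thm:U}}

Part (i) was proved in Section \ref{sec:diff}. For (ii), let $t_0$ be the supremum of the times $t$ such that $V_1=V_2$ on $[0,t]$. The state $\Psi_1(t_0)=\Psi_2(t_0)$ is admissible, by Lemma \ref{lem:direct}. If $t_0<T$, part (i) applied at $t_0$ gives a contradiction.

For (iii), the constants in Lemma \ref{lem:Q}(iii) depend only on a lower bound for $R$ and an upper bound for $\|\Psi\|_{1,2}$. They are therefore uniform along $\Psi_1$. If $W$ has no Fourier modes with $|\xi|\le\nu$, then
\[
Q_{\Psi_1(t)}(W)\ge(c\nu^2-C)\|W\|_{L^2}^2 ,
\]
and it suffices to take $\nu$ large.\qed

\subsection{Proof of Theorem \ref{thm:E}}

Let $u$ be the solution from Section \ref{sec:iter}. Then $\Phi=\cX(t,x,u,\Theta(t,u))$ lies in $C^2H^{r-4}$ and solves (\ref{eq:KS}). The potential (\ref{eq:V}) is Hermitian and lies in $C^1H^{r-6}\subset C^1H^s$. This proves existence.

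Let $\wt V\in C^1([0,\tau];H^s)$ also reproduce $R$. Its orbitals $\wt\Phi$ lie in $C^1H^7\cap C^2H^5$. Let $t_0\ge0$ be maximal such that $\wt\Phi(t)$ and $\Phi(t)$ differ by a constant phase for each $t\le t_0$, and suppose that $t_0<\tau$. Multiply $\wt\Phi$ by a suitable $C^2$ phase factor depending only on time. On a slightly longer interval $[0,t_1]$, it then has coordinates $(\wt u,\wt\theta)\in C^2H^5$ with $\wt\theta\in Z^5$, lying in the neighbourhood used to define $\Theta$.

By (\ref{eq:theta}), $\wt\theta=\Theta(t,\wt u)$. So $\wt v=\partial_t\wt u$ solves (\ref{eq:v}). Lemma \ref{lem:lip}, with $k=5$, $\omega=v$ and $\wt\omega=\wt v$, and Gr\"onwall's inequality give $v=\wt v$ on $[0,t_1]$. This contradicts the choice of $t_0$. Hence $t_0=\tau$, and (\ref{eq:V}) gives $\wt V-V=c(t)I$.\qed

\subsection{Proof of Corollary \ref{cor}}

Let $H_*=h+\wh{V_*}$, with lowest eigenvalue $E_*$. For $W\in\mathcal Z_{\Psi_0}$, Lemma \ref{lem:Q}(ii) gives
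\[
Q_{\Psi_0}(W)=\big((H_*-E_*)\wh W\Psi_0,\wh W\Psi_0\big)\ge0,
\]
with equality only for $W\in\cN_0$. The space $\cN_0$ is finite-dimensional, because the lowest eigenspace is, and so is the kernel of $W\mapsto\wh W\Psi_0$ by Lemma \ref{lem:Q}(iii).

Suppose that $\Psi_0$ is rigid and $W\in\cN_0$. Then $\Psi_0$ is an eigenstate of $H_*+\epsilon\wh W$ for every $\epsilon$. The perturbation is form-bounded and $E_*$ is simple and isolated, so $\Psi_0$ remains the ground state for small $\epsilon$. Hence $W\in\R I$. This proves (i).

Part (ii) follows from Lemma \ref{lem:direct} and Theorem \ref{thm:E}. For (iii), the non-interacting ground state is a Slater determinant of smooth orbitals, and it is nondegenerate by (i). For any eigenstate, (\ref{eq:cont}) gives $\sum_l\tr(P_a[D_l,J_l])=0$. Applied to $\Psi_0$, this shows that $\partial_t\lambda_a(0)=0$, whatever $V(0)$ is. Applied to the Slater determinant, it shows that the right-hand side of (\ref{eq:compat}) vanishes too.\qed

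\subsection{Examples}\label{sec:ex}

Take $q=2$, $\mathcal A=0$ and $w=0$, and consider the spin spiral
\[
\Sigma(x)=\ee^{-\ii x_1\sigma_3}\sigma_1\ee^{\ii x_1\sigma_3}=\cos(2x_1)\sigma_1+\sin(2x_1)\sigma_2 .
\]
For $p\in\mathbb Z$ and $\eta\in\C^2$, let $\varphi_{p,\eta}=(2\pi)^{-d/2}\ee^{\ii px_1}\ee^{-\ii x_1\sigma_3}\eta$. On these functions, $-\triangle$ acts on $\eta$ by $(p-\sigma_3)^2$, and $\Sigma$ acts by $\sigma_1$.

\emph{Failure of uniqueness.} Let $N=3$. Occupy both orbitals with $p=1$, and the orbital with $p=0$ and $\sigma_1\eta=\eta$. Their span is invariant under $-\triangle$ and under $\Sigma$. So for \emph{every} smooth function $b(t)$, the potential $V=b(t)\Sigma(x)$ changes the Slater determinant only by a phase, and produces
\[
R(t,x)=\tfrac12(2\pi)^{-d}\big(3I+\Sigma(x)\big).
\]
Here $0<|m|<n$ everywhere, the magnetisation is noncollinear, and all these potentials have mean zero. Thus the Runge-Gross assertion is false without a condition on $Q$, even for potentials analytic in space and time.

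\emph{A coercive state.} Let $N=2$ and $0<\alpha<\pi/2$. Occupy the orbitals with $p=\pm1$ and spin vectors $\eta^*\sigma\eta=(\cos\alpha,0,\pm\sin\alpha)$. Then $R=(2\pi)^{-d}(I+\cos\alpha\,\Sigma)$. The functions commuting with $R$ are $W=a(x)I+b(x)\Sigma$, and (\ref{eq:Q}) gives
\[
Q(W)=\sum_l\int_\T\tr\big(R(\partial_la\,I+\partial_lb\,\Sigma)^2\big)+8(2\pi)^{-d}\sin\alpha\int_\T b^2 .
\]
This state is $\R I$-coercive, so both main theorems apply to it.

\begin{thebibliography}{99}

\bibitem{BGH} D. C. Brody, A. C. T. Gustavsson, L. P. Hughston: \emph{Symplectic approach to quantum constraints}. arXiv:0808.1068.

\bibitem{CDG} E. Canc\`es, T. Duez, J. van Gog, A. B. Lauritsen, M. Lewin, J. Toulouse: \emph{Geometric theory of constrained Schr\"odinger dynamics with application to time-dependent density-functional theory on a finite lattice}. arXiv:2601.07719.

\bibitem{CV} K. Capelle, G. Vignale: \emph{Nonuniqueness of the potentials of spin-density-functional theory}. Phys. Rev. Lett. {\bf 86} (2001), 5546.

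\bibitem{CVG} K. Capelle, G. Vignale, B. L. Gy\"orffy: \emph{Spin currents and spin dynamics in time-dependent density-functional theory}. Phys. Rev. Lett. {\bf 87} (2001), 206403.

\bibitem{EP} H. Eschrig, W. E. Pickett: \emph{Density functional theory of magnetic systems revisited}. Solid State Commun. {\bf 118} (2001), 123--127.

\bibitem{FLLS} S. Fournais, J. Lampart, M. Lewin, T. \O stergaard S\o rensen: \emph{Coulomb potentials and Taylor expansions in time-dependent density-functional theory}. Phys. Rev. A {\bf 93} (2016), 062510.

\bibitem{Ga} L. Garrigue: \emph{Hohenberg-Kohn theorems for interactions, spin and temperature}. J. Stat. Phys. {\bf 177} (2019), 415--437.

\bibitem{Kap} S. Kaplan: \emph{Abstract boundary value problems for linear parabolic equations}. Ann. Scuola Norm. Sup. Pisa (3) {\bf 20} (1966), 395--419.

\bibitem{Kato70} T. Kato: \emph{Linear evolution equations of ``hyperbolic'' type}. J. Fac. Sci. Univ. Tokyo Sect. I {\bf 17} (1970), 241--258.

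\bibitem{Kato75} T. Kato: \emph{Quasi-linear equations of evolution, with applications to partial differential equations}. Lecture Notes in Math. {\bf 448}, Springer (1975), 25--70.

\bibitem{LLO1} A. B. Lauritsen, M. Lewin, J. Oldenburg: \emph{The inverse problem of time-dependent density functional theory on the torus}. arXiv:2609.08984.

\bibitem{LLO2} A. B. Lauritsen, M. Lewin, J. Oldenburg: \emph{Sobolev theory for the inverse problem of time-dependent density functional theory on the torus}. arXiv:2611.22942.

\bibitem{vL} R. van Leeuwen: \emph{Mapping from densities to potentials in time-dependent density-functional theory}. Phys. Rev. Lett. {\bf 82} (1999), 3863.

\bibitem{Lim} Z. M. Lim: \emph{Large data well-posedness in the energy space of the Chern-Simons-Schr\"odinger system}. J. Differential Equations {\bf 264} (2018), 2553--2597.

\bibitem{LV} K. L. Liu, S. H. Vosko: \emph{A time-dependent spin density functional theory for the dynamical spin susceptibility}. Can. J. Phys. {\bf 67} (1989), 1015.

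\bibitem{Pazy} A. Pazy: \emph{Semigroups of Linear Operators and Applications to Partial Differential Equations}. Springer, New York (1983).

\bibitem{RG} E. Runge, E. K. U. Gross: \emph{Density-functional theory for time-dependent systems}. Phys. Rev. Lett. {\bf 52} (1984), 997.

\end{thebibliography}
\end{document}
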